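# Hypergraphs of bounded disjointness: one disjoint edge suffices, and the regular threshold is linear

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A $k$-graph is a finite family of $k$-sets, called edges. It is *$[a,b]$-almost intersecting* if every edge is disjoint from at least $a$ and at most $b$ edges. It is *$s$-almost intersecting* if this holds with $a=b=s$. Throughout, $k\ge2$, we write $C+x=C\cup\{x\}$, and
$$N=\binom{2k-2}{k-1}.$$

Let $|X|=2k-2$. For each $(k-1)$-set $C\subset X$ choose an $(s+1)$-set $P_C$ disjoint from $X$, with $P_C=P_{X\setminus C}$. The sets $C+x$ with $x\in P_C$ form an $s$-almost intersecting $k$-graph with $(s+1)N$ edges. Call such a $k$-graph *standard*.

**Previous results.** Gerbner, Lemons, Palmer, Patkós and Szécsi [5] conjectured that an $s$-almost intersecting $k$-graph has at most $(s+1)N$ edges when $s>s_0(k)$. Scott and Wilmer [7] proved this for $[R,s]$-almost intersecting $k$-graphs and showed that only standard $k$-graphs are extremal. Their proof gives $R$ and $s_0$ of size $2^{O(k^2)}$.

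They showed that $R=1$ suffices for $k=2,3$, and conjectured that it suffices for all $k$ [7, Conjecture 5.1]. They also asked whether $s_0$ can be polynomial in $k$, and could not rule out a constant [7, §5.3]. To my knowledge these are still the best results. Later work such as [4] allows edges that meet all others, and its bounds depend on the ground set.

**New results.** We prove the conjecture and answer both questions about $s_0$.

**Theorem 1.** *There is an absolute constant $c$ such that, for all $k\ge2$ and $s\ge k^c$, every $[1,s]$-almost intersecting $k$-graph $\mathcal F$ has at most $(s+1)N$ edges, with equality only if $\mathcal F$ is standard.*

*Moreover, if $|\mathcal F|>(s+1)N-s/40$, then there is a $(2k-2)$-set $X$ that meets every edge in exactly $k-1$ vertices, and every $(k-1)$-subset of $X$ lies in more than $k$ edges.*

For the original conjecture of [5] we locate the threshold to within one.

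**Theorem 2.** *There is an absolute constant $k_0$ such that, for all $s\ge k\ge k_0$, every $s$-almost intersecting $k$-graph has at most $(s+1)N$ edges, with equality only if it is standard.*

**Proposition 3.** *For $1\le s\le k-2$ there is an $s$-almost intersecting $k$-graph with $(s+1)N+2s$ edges. For $s=k-1$ there is a $[1,s]$-almost intersecting $k$-graph with $(s+1)N+2$ edges.*

Thus, for large $k$, the least valid $s_0(k)$ in the conjecture of [5] is $k-2$ or $k-1$. We also solve [7, Problem 5.2] for large $s$, in the stronger form conjectured there.

**Corollary 4.** *Let $s\ge\max(k^c,40k^k)$. Let $\mathcal F$ be a $[0,s]$-almost intersecting $k$-graph in which no $(k-1)$-subset of an edge meets all edges. Then $|\mathcal F|\le(s+1)N+\binom{2k-2}{k}$. Equality holds exactly for a standard $k$-graph together with all $k$-subsets of its set $X$.*

**Methods and credit.** Sunflower cores and greedy covering by neighbourhoods come from [7]. The exterior algebra method goes back to Lovász [6], and we use the projection and local LYM ideas of Scott and Wilmer [8]. The main new tool for Theorem 1 is Lemma 8, which bounds the room left by a partial set-pair system. Theorem 2 refines the classical random-order proof of Bollobás's theorem.

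## 2. The construction and preliminaries

*Proof of Proposition 3.* Take the standard $k$-graph with all $P_C$ equal to one set $P$. Every $k$-subset of $X$ meets all its edges, and so does every set containing $P$.

If $s\le k-2$, add $s$ distinct $k$-subsets of $X$, and $s$ distinct $k$-sets that contain $P$ and avoid $X$. Two added sets are disjoint exactly when they are of different kinds, so the result is $s$-almost intersecting. If $s=k-1$, add $P$ and one $k$-subset of $X$. ∎

Write $\Gamma(Y)$ for the set of edges disjoint from $Y$. The *distance* between $k$-sets $A,B$ is $|A\setminus B|$.

A *$p$-sunflower* consists of $p$ distinct sets whose pairwise intersections all equal one set, its *core*. An $i$-uniform family with no $p$-sunflower has at most $i!\,p^i$ members [3].

Pairs $(Y_i,Z_i)$ form a *Bollobás system* if $Y_i\cap Z_j=\emptyset$ exactly when $i=j$. If all the sets have size $k-1$, there are at most $N$ pairs. Equality forces them to be all the ordered partitions of a $(2k-2)$-set into halves [1].

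In a *random order*, the vertices receive independent uniform labels in $[0,1]$. We write $Y<Z$ if all of $Y$ precedes all of $Z$. For disjoint sets this has probability $1/\binom{|Y|+|Z|}{|Y|}$.

**Lemma 5.** *Let $(Y_i,Z_i)_{i\le n}$ be a Bollobás system of sets of size at most $k-1$. Call $i$ exceptional if either*

- *$|Y_i|+|Z_i|<2k-2$, or*
- *some $k$-set $A_i$ avoids $Y_i$, meets every other $Y_j$, and does not contain $Z_i$.*

*Then at most $6(N-n)$ indices are exceptional.*

*Proof.* Fix one $A_i$ whenever it exists. Let $E_i$ be the event that $Y_i<Z_i$ or, if $A_i$ exists, $Y_i<A_i$. These events are disjoint, since $Z_i$ and $A_i$ meet $Y_j$ for $j\ne i$. Each has probability at least $1/N$, and at least $2/N$ in the first exceptional case.

Otherwise, for exceptional $i$, take $z\in Z_i\setminus A_i$. The event that $Y_i<A_i$ and $z<\max Y_i$ excludes $Y_i<Z_i$. Its probability is
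$$\binom{2k-1}{k}^{-1}\frac{k-1}{2k}\ge\frac1{6N}.$$
Summing the probabilities of the $E_i$ proves the lemma. ∎

## 3. An inequality from exterior algebra

Choose algebraically independent reals $\xi_{x,j}$, and put $v_x=(\xi_{x,1},\dots,\xi_{x,d})\in V_d=\mathbb R^d$. Let $e_A=\bigwedge_{x\in A}v_x$. If $|A|+|B|\le d$, then $e_A\wedge e_B\ne0$ exactly when $A\cap B=\emptyset$. Specializing the $\xi_{x,j}$ cannot increase any rank.

For a family $\mathcal S$, let $J_{\mathcal S}(a,b)$ be the degree-$a$ part of the ideal of $\bigwedge V_{a+b}$ generated by the $e_S$, $S\in\mathcal S$. Put
$$h_{\mathcal S}(a,b)=\dim J_{\mathcal S}(a,b),\qquad \bar h_{\mathcal S}(a,b)=h_{\mathcal S}(a,b)\Big/\binom{a+b}a .$$

**Lemma 6.** *For every family and all $a,b\ge1$:*

1. $h(a,b)\ge h(a-1,b)+h(a,b-1)$;
2. $\bar h(a,b-1)\ge\bar h(a,b)$;
3. $\bar h(a+1,b)\ge\bar h(a,b)$.

*Proof.* Let $d=a+b$.

(1) The projection killing the last basis vector $u$ maps $J(a,b)$ onto $J(a,b-1)$. Its kernel in $J(a,b)$ contains $u\wedge J(a-1,b)$.

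(2) Choose $h=h(a,b)$ coordinates, indexed by $a$-subsets of $[d]$, onto which $J(a,b)$ projects isomorphically. Some $i\in[d]$ is avoided by at least $hb/d$ of them. So deleting coordinate $i$ of $V_d$ maps $J(a,b)$ onto a space of dimension at least $hb/d$. By genericity, that dimension is $h(a,b-1)$.

(3) The exterior local LYM inequality [8] states that $\dim(W\wedge V_d)\ge\frac b{a+1}\dim W$ for every subspace $W\subseteq\bigwedge^aV_d$. Hence $h(a+1,b-1)\ge\frac b{a+1}h(a,b)$. Now apply (1) at $(a+1,b)$. ∎

For a family $\mathcal A$ of $k$-sets, put $r(\mathcal A)=h_{\mathcal A}(k,1)$. This is at least $1$ if $\mathcal A$ is nonempty.

**Lemma 7.** *Let $M,p\ge2$. If $\mathcal A$ has no $p$-sunflower and $|\mathcal A|\ge M(kp)^M$, then $r(\mathcal A)\ge M$.*

*Proof.* Let $i=\min(M,k)$. Apply the sunflower lemma to the links of the $(k-i)$-subsets of a given member. This shows that at most $\binom ki i!\,p^i\le(kp)^M$ members are at distance less than $M$ from it. So we can greedily choose $A_1,\dots,A_M$ at pairwise distance at least $M$. In particular $M\le k$.

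In $V_{k+1}$, specialize $\xi_{x,j}=0$ whenever $j\le M$ and $x\in A_j$. Fix $l\le M$ and consider the square matrix $(\xi_{x,j})$ with $x\in A_l$ and $j\ne l$. Its columns $j\le M$ can be matched greedily to distinct rows in $A_l\setminus A_j$, and the other columns have no zeros. So it is nonsingular. Thus $e_{A_l}$ becomes a nonzero multiple of the basis $k$-vector omitting $l$, and these $M$ vectors are independent. ∎

A *mixed system* consists of pairs $(C_i,T_i)$, indexed by $I=I_1\sqcup I_2$, with these properties:

- $|C_i|\le k-1$ and $|T_i|\le k$ for all $i$, and $|T_i|\le k-1$ for $i\in I_1$.
- $C_i\cap T_i=\emptyset$ for all $i$.
- $C_i\cap T_j\ne\emptyset$ for $i\ne j$, except possibly when $i\in I_1$ and $j\in I_2$.
- Each $C_j$ with $j\in I_2$ meets every $C_i$.

It is *strong* if $C_i\cap T_j\neq\emptyset$ for all $i\ne j$.

**Lemma 8.** (a) *Every mixed system satisfies $|I_1|+\frac{2k}{2k-1}|I_2|\le N$.*

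(b) *Take a strong mixed system, families $\mathcal A_1,\dots,\mathcal A_L$ of $k$-sets, and sets $B_1,\dots,B_L$ of size at most $k$. Suppose that*

- *each $A\in\mathcal A_l$ avoids $B_l$ and meets $B_1,\dots,B_{l-1}$;*
- *each $A\in\mathcal A_l$ meets every $T_i$, $i\in I$, and every $C_j$, $j\in I_2$;*
- *each $B_l$ meets every $C_i$, $i\in I$.*

*Then $\sum_l r(\mathcal A_l)\le8(N-|I|)$.*

*Proof.* Pad each $C_i$, $T_i$ and $B_l$ to its maximum permitted size with its own new vertices. Put $n=|I_1|$, $m=|I_2|$ and $\mathcal C_2=\{C_j:j\in I_2\}$.

(a) Pairing with the $e_{T_j}$ gives $h_{\mathcal C_2}(k-1,k)=m$. By Lemma 6(2), the space $U=J_{\mathcal C_2}(k-1,k-1)$ has dimension $u\ge mk/(2k-1)$.

The wedge product is a nondegenerate form on the $N$-dimensional space $\bigwedge^{k-1}V_{2k-2}$. The space $U^\perp$ contains $U$, and contains $e_{C_i}$ and $e_{T_i}$ for $i\in I_1$. These two lists pair diagonally, so each is independent modulo $U$. Hence $n+u\le N-u$.

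(b) Define
$$\mathcal C=\{C_i:i\in I\},\qquad \mathcal D=\mathcal C_2\cup\{T_i:i\in I_1\},\qquad \mathcal S=\mathcal C_2\cup\{T_i:i\in I\}.$$
For $\mathcal Y\in\{\mathcal C,\mathcal D\}$, the proof of (a) gives $h_{\mathcal Y}(k-1,k-1)\ge n+u$. By Lemma 6(3),
$$h_{\mathcal Y}(k,k-1)\ge(2-1/k)n+m.$$
Also $h_{\mathcal Y}(k-1,b)=|I|$ for $b\ge k$. For $\mathcal C$, pair with the $e_{T_i}$. For $\mathcal D$, pair first with the $e_{C_i}$, $i\in I_1$, and then with the $e_{T_j}$, $j\in I_2$.

The $e_{C_j}$, $j\in I_2$, annihilate $J_{\mathcal D}(k,k-1)$ and pair diagonally with the $e_{T_j}$. Therefore
$$h_{\mathcal S}(k,k-1)\ge(2-1/k)n+2m\ge(2-1/k)|I|.$$
This says that $\bar h_{\mathcal S}(k,k-1)\ge|I|/N$. Lemma 6(1) and (3) now give
$$\begin{aligned}
h_{\mathcal S}(k+1,k)&\ge h_{\mathcal S}(k-1,k)+h_{\mathcal S}(k,k-1)+h_{\mathcal S}(k+1,k-1)\\
&\ge(3-1/k)|I|+\tfrac{|I|}N\tbinom{2k}{k+1},\\
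h_{\mathcal C}(k,k+1)&\ge h_{\mathcal C}(k-1,k+1)+h_{\mathcal C}(k-1,k)+h_{\mathcal C}(k,k-1)\\
&\ge(4-1/k)n+3m.
\end{aligned}$$

Work in $V_{2k+1}$. Let $W\subseteq\bigwedge^kV_{2k+1}$ be the annihilator of $J_{\mathcal S}(k+1,k)$, and let $Z=W\cap J_{\mathcal C}(k,k+1)$.

The only member of $\mathcal S$ disjoint from $C_i$ is $T_i$. So $e_{C_i}\wedge v\in W$ whenever $v$ lies in the span of the vectors of $C_i\cup T_i$. This span has codimension $3$ for $i\in I_1$ and codimension $2$ for $i\in I_2$. Hence
$$\dim Z\ge h_{\mathcal C}(k,k+1)-3n-2m\ge(1-1/k)|I|.$$
Since $\binom{2k}k=(4-2/k)N$, we obtain
$$\dim(W/Z)\le\binom{2k+1}k\Bigl(1-\frac{|I|}N\Bigr)\le8(N-|I|).$$

Every $e_A$ with $A\in\bigcup_l\mathcal A_l$ lies in $W$. Multiplication by $e_{B_l}$ kills $Z$ and the vectors from all later families. On the span of the vectors from $\mathcal A_l$ it has rank at least $r(\mathcal A_l)$: specialize the vectors of $B_l$ to the last $k$ basis vectors. Thus $\sum_l r(\mathcal A_l)\le\dim(W/Z)$. ∎

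## 4. Proof of Theorem 1

Set
$$p=24k^2+k,\quad \eta=\frac k{p-k}=\frac1{24k},\quad M=800,\quad s_1=M(kp)^M,\quad q=160kMs_1 .$$
We assume $s\ge31360kq$, which follows from $s\ge k^c$ for a suitable absolute $c$.

In this section "sunflower" means $p$-sunflower. A *kernel* is the core of a sunflower in $\mathcal F$, so it has size at most $k-1$. We repeatedly use the following fact.

**(S)** A set of size at most $k$ that avoids the core of a sunflower avoids at least $p-k$ of its edges.

By double counting, $|\Gamma(C)|\le ps/(p-k)=(1+\eta)s$ for every kernel $C$.

### Step 1: covering the kernels

Call a kernel *isolated* if it meets every kernel. Choose two inclusion-minimal families:

- a family $\mathcal T_1$ of kernels such that every non-isolated kernel avoids one of them;
- a family $\mathcal T_2$ of edges such that every isolated kernel avoids one of them.

The second exists because every edge avoids some edge. Put $\mathcal T=\mathcal T_1\cup\mathcal T_2$, $n=|\mathcal T_1|$, $m=|\mathcal T_2|$ and $g=N-n-m$.

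By minimality, each $T\in\mathcal T_i$ avoids a kernel $D_T$, of the corresponding type, that meets every other member of $\mathcal T_i$. The pairs $(D_T,T)$ form a mixed system. Lemma 8(a) gives
$$m\le N-n\le2kg.\tag{1}$$

Let $\Pi(T)$ be the set of edges that avoid $T$ and meet every other member of $\mathcal T$. Put
$$w(T)=\tfrac12\bigl(|\Pi(T)|+|\Gamma(T)|\bigr).$$
Then $|\bigcup_T\Gamma(T)|\le\sum_Tw(T)$. Call $T$ *light* if $|\Pi(T)|<3s/4$; in that case $w(T)\le0.9s$. Let $\ell$ be the number of light members, and put $\Delta=g+\ell$, a nonnegative integer.

Apply Lemma 5 to the pairs $(T,D_T)$, $T\in\mathcal T_1$. By (1), at most $12kg$ are exceptional. For non-exceptional $T$, we have $|T|=|D_T|=k-1$ and every edge of $\Pi(T)$ contains $D_T$.

For such a $T$, choose uniformly one of the at least $p-k$ edges $T+x$ with $x\notin D_T$. It avoids all but at most one edge of $\Pi(T)$. It avoids each other edge of $\Gamma(T)$ with probability at least $1-\eta\ge1/2$. Therefore $w(T)\le s+1$.

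Exceptional members have $w(T)\le(1+\eta)s$, and members of $\mathcal T_2$ have $w(T)\le s$. Hence
$$\sum_Tw(T)\le(s+1)(N-g)+12kg\eta s-\frac{s\ell}{10}\le(s+1)N-\frac{s\Delta}{10}.\tag{2}$$

### Step 2: the remaining edges

Let $\mathcal F_1$ be the set of edges that meet every member of $\mathcal T$. It contains no sunflower, by (S) and the choice of $\mathcal T$.

Partition $\mathcal F_1$ greedily into $\mathcal A_1,\dots,\mathcal A_t$. At stage $l$, choose an edge $B_l$ that avoids some remaining edge, and let $\mathcal A_l$ consist of all remaining edges that avoid $B_l$. Thus $1\le|\mathcal A_l|\le s$.

Let $\mathcal P_0$ consist of the members of $\mathcal T_1$ that are neither exceptional nor light. Then $N-|\mathcal P_0|\le14k\Delta$. An edge avoids at most one $D_T$ with $T\in\mathcal P_0$, since otherwise it avoids at least $2(3s/4-k)>s$ edges.

Now apply Lemma 5 to the pairs $(D_T,T)$, $T\in\mathcal P_0$. We obtain $\mathcal P\subseteq\mathcal P_0$ with $N-|\mathcal P|\le98k\Delta$ such that
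$$\text{for }T\in\mathcal P,\text{ every edge avoiding }D_T\text{ contains }T.\tag{3}$$
No $B_l$ contains a member of $\mathcal T$, since it avoids an edge of $\mathcal F_1$. So each $B_l$ meets every $D_T$ with $T\in\mathcal P$. Lemma 8(b), with $I=I_1=\mathcal P$, gives
$$t\le784k\Delta.\tag{4}$$

### Step 3: few parts are large

**Claim.** *At most $\Delta/20$ of the $\mathcal A_l$ have size at least $q$.*

*Proof.* For each non-light $T$, take a maximal collection of edge-disjoint sunflowers in $\Pi(T)$. Call $T$ *heavy* if they cover at least $s/2$ edges, and *loose* otherwise. For loose $T$, the family $\Pi(T)$ contains a sunflower-free subfamily of size $q\le s/4$.

Form a list $(\mathcal G_l,B'_l)$, $1\le l\le L$, as follows. First list each loose $T$, as $B'_l$, with such a subfamily as $\mathcal G_l$. Then, in their original order, list $q$ edges from each $\mathcal A_j$ of size at least $q$, together with $B_j$. It suffices to prove that $L\le\Delta/20$.

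The $\mathcal G_l$ are disjoint and sunflower-free. Each edge of $\mathcal G_l$ avoids $B'_l$, meets all earlier $B'_j$, and meets every heavy $T$. The set $H$ of heavy members satisfies $N-|H|\le\Delta+L$.

*Random cores.* For $T\in H$, let $C_T$ be the core of a uniformly random sunflower in its collection. By (S), $C_T$ meets every member of $\mathcal T$ except $T$. In particular, $C_T$ is isolated when $T\in\mathcal T_2$. So $(C_T,T)_{T\in H}$ is a strong mixed system.

For an edge or kernel $Y$, let $\kappa(Y)$ count the $T\in H$ with $C_T\cap Y=\emptyset$. The sunflowers in all the collections are edge-disjoint, so at most $(1+\eta)s/(p-k)$ of them have a core avoiding $Y$. Each is chosen with probability at most $2p/s$. Thus $\mathbb E\kappa(Y)\le2(1+\eta)^2\le5/2$. Fix an outcome with
$$\sum_l\Bigl(\kappa(B'_l)+\frac1q\sum_{A\in\mathcal G_l}\kappa(A)\Bigr)\le5L.\tag{5}$$
Let $\mathcal G$ consist of the edges $A\in\bigcup_l\mathcal G_l$ with $\kappa(A)\le20$. This omits at most $qL/4$ edges.

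*Deleting sparse neighbourhoods.* Start with $S=H\cap\mathcal T_2$. While some $T\in S$ has $|\Gamma(C_T)\cap\mathcal G|<40s_1$, delete $T$ from $S$ and delete $\Gamma(C_T)$ from $\mathcal G$. By (1), this deletes at most $80ks_1\Delta$ edges. At the end, every edge of $\mathcal G$ meets every $C_T$ with $T\in(H\cap\mathcal T_2)\setminus S$.

*Bounding $S$.* Order $S$ randomly. Assign each $A\in\mathcal G$ to the first $T\in S$ for which $A$ avoids $C_T$, if there is one. For $T\in S$, each edge of $\Gamma(C_T)\cap\mathcal G$ is assigned to $T$ with probability at least $1/20$. So, with probability at least $1/40$, $T$ receives at least a $1/40$ fraction of these edges. Hence in some order at least $|S|/40$ members each receive at least $s_1$ edges.

The family received by $T$ is sunflower-free, because $C_T$ is isolated. Apply Lemmas 7 and 8(b) to these families, using their sets $C_T$ as the $B_l$ and taking $I=H\setminus S$. This gives
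$$20|S|=M|S|/40\le8(\Delta+L+|S|),$$
so $|S|\le\Delta+L$.

*Bounding $L$.* Let $L'$ count the indices $l$ with $|\mathcal G_l\cap\mathcal G|\ge q/2$. Counting lost edges gives
$$(L-L')q/2\le qL/4+80ks_1\Delta,$$
so $L'\ge L/2-\Delta/M$.

Let $I$ consist of those $T\in H\setminus S$ for which $C_T$ meets every $B'_l$. By (5), $N-|I|\le2\Delta+7L$. Apply Lemmas 7 and 8(b) to the $L'$ pairs $(\mathcal G_l\cap\mathcal G,B'_l)$. We get
$$400L-\Delta\le ML'\le16\Delta+56L.$$
Therefore $L\le17\Delta/344\le\Delta/20$. ∎

### Step 4: conclusion

By (2), (4) and the Claim,
$$|\mathcal F|\le(s+1)N-\frac{s\Delta}{10}+\frac{s\Delta}{20}+784kq\Delta\le(s+1)N-\frac{s\Delta}{40}.$$
This proves the bound.

If $|\mathcal F|>(s+1)N-s/40$, then $\Delta=0$. So $\mathcal F_1=\emptyset$, and $\mathcal T=\mathcal P$ has $N$ members. By Bollobás's theorem, $\mathcal T$ consists of all $(k-1)$-subsets of a $(2k-2)$-set $X$, and $D_T=X\setminus T$. Each of these sets is a kernel, so it lies in more than $k$ edges. Every edge avoids one of them and, by (3), contains its complement in $X$.

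Exactly $w(T)\le s+1$ edges contain $D_T$. If $|\mathcal F|=(s+1)N$, then every set $P_T=\{x:T+x\in\mathcal F\}$ has size $s+1$. An edge $T+x$ with $x\notin P_{X\setminus T}$ would avoid $s+1$ edges. So $P_T=P_{X\setminus T}$, and $\mathcal F$ is standard. ∎

*Proof of Corollary 4.* Let $\mathcal F_0$ be the set of edges that meet all edges. We use the branching argument of Erdős and Lovász [2]. For each proper subset $Y$ of an edge, fix an edge $E_Y$ avoiding $Y$. Every member of $\mathcal F_0$ containing $Y$ contains one of the $k$ vertices of $E_Y$. Building these members one vertex at a time gives $|\mathcal F_0|\le k^k\le s/40$.

Suppose $|\mathcal F|>(s+1)N$. Then the second part of Theorem 1 applies to $\mathcal F\setminus\mathcal F_0$. Every member of $\mathcal F_0$ must meet every $(k-1)$-subset of $X$, and so lies in $X$. The bound and the equality case follow from Theorem 1. ∎

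## 5. Proof of Theorem 2

Let $\mathcal F$ be $s$-almost intersecting, with $s\ge k$. Here $o(1)$ refers to $k\to\infty$, uniformly in $s$ and $\mathcal F$. Disjoint edges are called *neighbours*. An edge is *plain* if all its neighbours share a $(k-1)$-set.

### Step 1: blocks

Suppose $A$ and $B$ are plain neighbours. Let $C\subset A$ be the $(k-1)$-set common to $\Gamma(B)$, and let $D\subset B$ be the one common to $\Gamma(A)$. The *block* of $\{C,D\}$ consists of all edges that contain one of $C,D$ and avoid the other. Write its two sides as
$$\{C+x:x\in P\},\qquad \{D+y:y\in Q\}.$$
Each edge on one side avoids all but at most one edge on the other side. So $|P|,|Q|\in\{s,s+1\}$.

An edge of a block has at most one neighbour outside the block, and it is not plain if it has one. Distinct blocks are disjoint: the edge $C+x$ determines $D$ as the $(k-1)$-set lying in at least $s-1$ of its neighbours, and those neighbours likewise determine $C$.

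Call a block *tight* if at most $s/10$ of its edges have an outside neighbour. If its sides have sizes $s$ and $s+1$, then counting degrees shows that it is not tight. If both have size $s+1$, then $P=Q$ and there are no outside neighbours; call such a block *full*.

Let there be $a$ full blocks and $b$ other tight blocks. Let $\mathcal G$ be the set of edges in no tight block. Then
$$|\mathcal F|=(2s+2)a+2sb+|\mathcal G|.\tag{6}$$

Let $\nu$ be the number of non-plain edges in $\mathcal G$. Each non-tight block has more than $s/10$ of them, so the non-tight blocks contain at most $21\nu$ edges. A plain edge in no block has only non-plain neighbours. Counting degrees shows that there are at most $\nu+b/10$ such edges. Therefore
$$|\mathcal G|\le23\nu+b.\tag{7}$$

### Step 2: disjoint events

Consider a tight block. An outside edge avoiding $C$ contains all but at most $s/10$ vertices of $P$, and it contains all of $P$ if the block is full. So no such edge exists if the block is full or if $s\ge2k$. The same statements hold for $D$ and $Q$.

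Take a random order. If the block is full or $s\ge2k$, let $W(C,D)$ be the event $C<D$. Otherwise, require in addition that at least $s/5$ vertices of $P$ lie below $\max C$ and at least $s/5$ vertices of $Q$ lie above $\min D$. In either case:

**(∗)** On $W(C,D)$, every outside edge avoiding $C$ has at least two vertices below $\max C$, and every outside edge avoiding $D$ has at least two vertices above $\min D$.

Given $C<D$, the labels $\max C$ and $\min D$ are the middle two of $2k-2$ uniform labels. The labels on $P\cup Q$ are independent of them. By Chernoff's bound, the additional requirement fails with conditional probability $e^{-\Omega(k)}$. It is imposed only when $s<2k$. Thus, for large $k$,
$$\Pr(W(C,D))\ge\Bigl(1-\frac1{2s+2}\Bigr)\frac1N,$$
and the probability is exactly $1/N$ for full blocks.

The $2(a+b)$ events $W(C,D)$ and $W(D,C)$ are pairwise disjoint. Indeed, suppose $W(C,D)$ and $W(C',D')$ hold for different blocks, with $\max C\le\max C'$. Since $s\ge k$, the second block has an edge $D'+y$ with $y\notin C$. This edge contradicts (∗).

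Let $\mathcal E$ be the event that $A<B$ for some $A\in\mathcal G$ and $B\in\mathcal F$, and put $\omega=\Pr(\mathcal E)$. This event is disjoint from every $W(C,D)$. Otherwise (∗) gives $\max A\ge\min D$, so $B$ lies strictly above $\min D$. Then $B$ is an outside edge contradicting (∗).

Adding these probabilities gives
$$(2s+2)a+(2s+1)b+(s+1)N\omega\le(s+1)N.\tag{8}$$

### Step 3: bounding $\mathcal G$

**Claim.** $|\mathcal G|+\nu/200\le(1+o(1))sN\omega$.

*Proof.* Let $K=\binom{2k}k<4N$ and $\sigma=\max_{B\in\mathcal F}\min B$. Define
$$\mathcal L=\{A\in\mathcal F:\max A<\sigma\},\qquad \mathcal R=\{B\in\mathcal F:\min B=\sigma\}.$$
Always $|\mathcal L|\le s$, and $\mathcal E$ is the event $\mathcal L\cap\mathcal G\ne\emptyset$.

Call $A\in\mathcal G$ *rich* if $\Pr(A\in\mathcal L)\ge\sqrt k/K$. At most $sK\omega/\sqrt k=o(1)\,sN\omega$ edges are rich. So it suffices to count the others.

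Fix a non-rich $A\in\mathcal G$ and $B\in\Gamma(A)$. Write $\Pr_{AB}$ and $\mathbb E_{AB}$ for conditioning on $A<B$. Let $G$ be the event $B\in\mathcal R$. We first show that
$$\Pr\nolimits_{AB}(G)\ge1-k^{-1/2}.\tag{9}$$
Take an order in which $A<B$ but $G$ fails. Swap the first vertex of $B$ with any one of the $k$ vertices of $A$. The original members of $\mathcal R$ are unaffected, so $A\in\mathcal L$ afterwards. The swapped vertices can be recovered as the last vertex of $A$ and the first vertex of $B$. Hence $k\Pr(A<B,\ G\text{ fails})\le\Pr(A\in\mathcal L)$, which proves (9).

Put
$$U=|\{A'\in\Gamma(B):A'<B\}|,\qquad V=|\{B'\in\Gamma(A):A<B'\}|,$$
$$\varphi(A,B)=\bigl(\mathbb E_{AB}[\mathbf 1_GV^{-1/2}]\bigr)^2.$$
When $A<B$ and $G$ hold, we have $|\mathcal L|=U$ and $|\mathcal R|\le V$.

Given $A<B$, a vertex outside $A\cup B$ precedes $B$ with probability $(k+1)/(2k+1)$. So $\mathbb E_{AB}U\le(1/2+o(1))s$. Give each pair in $\mathcal L\times\mathcal R$ weight $1/(|\mathcal L||\mathcal R|)$ and apply the Cauchy–Schwarz inequality. This yields
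$$K\omega\ge\sum_{A,B}\mathbb E_{AB}\frac{\mathbf 1_G}{UV}\ge\frac{2-o(1)}s\sum_{A,B}\varphi(A,B),\tag{10}$$
where the sums run over non-rich $A\in\mathcal G$ and $B\in\Gamma(A)$.

By (10), it remains to show that $\sum_B\varphi(A,B)$ is always at least $2-o(1)$, and is at least $2.01-o(1)$ when $A$ is not plain.

Let $d_B$ count the members of $\Gamma(A)$ at distance at least $2$ from $B$. Given $A<B$, one specified outside vertex follows $A$ with probability $1/2+o(1)$, and two do so with probability $1/4+o(1)$. Thus $\mathbb E_{AB}V\le(1+o(1))(s/2-d_B/4)$. Hölder's inequality and (9) give
$$\varphi(A,B)\ge\frac{\Pr_{AB}(G)^3}{\mathbb E_{AB}V}\ge(1-o(1))\Bigl(\frac2s+\frac{d_B}{s^2}\Bigr).\tag{11}$$
This proves the first bound. It also proves the second if $\sum_Bd_B\ge s^2/100$.

So suppose that $A$ is not plain and $\sum_Bd_B<s^2/100$. More than half of the $B$ have $d_B<s/50$. Two of these, say $B_1$ and $B_2$, are at distance $1$. At least $0.96s$ members of $\Gamma(A)$ are within distance $1$ of both. Each of them contains $Y=B_1\cap B_2$ or lies in $Z=B_1\cup B_2$.

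Apart from $B_1$ and $B_2$, let there be $x$ members of the first kind and $z$ of the second. Members of different kinds are at distance $2$, so $2xz<s^2/100$. Since $x+z\ge0.96s-2$, it follows that $\max(x,z)\ge0.9s$.

*Case $x\ge0.9s$.* Let $t$ members of $\Gamma(A)$ contain $Y$. Then $0.9s\le t<s$, as $A$ is not plain. For each of the other $s-t$ members $B$, fix a vertex of $Y\setminus B$. It lies below $\max A$ with conditional probability $1/2-o(1)$, and then $V\le s-t$. By (9), $\varphi(A,B)\ge(1/4-o(1))/(s-t)$. Using (11) for the $t$ members containing $Y$, the total is at least $2.05-o(1)$.

*Case $z\ge0.9s$.* For each member $B\subset Z$, the single vertex of $Z\setminus B$ lies below $\max A$ with conditional probability $1/2-o(1)$. Every other $k$-subset of $Z$ contains that vertex, so then $V\le0.1s+1$. Thus $\varphi(A,B)\ge(2.5-o(1))/s$, and the total is at least $2.25-o(1)$. ∎

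### Step 4: conclusion

Let $\gamma=1/4600$. By (7) and the Claim,
$$(1+\gamma)|\mathcal G|\le(1+o(1))sN\omega+\gamma b.$$
So $|\mathcal G|\le sN\omega+\gamma b$ for large $k$. Combining this with (6) and (8) gives
$$|\mathcal F|\le(s+1)N-(1-\gamma)b-N\omega.$$
This proves the bound.

Equality forces $b=\omega=0$, and hence $\mathcal G=\emptyset$ and $2a=N$. Every edge outside a full block meets both of its sets $C$ and $D$. Since $s\ge k$, the sets $C,D$ of one block therefore meet both sets of every other block. So the $N$ ordered pairs $(C,D)$ and $(D,C)$ form a Bollobás system. By the equality case of Bollobás's theorem, $\mathcal F$ is standard. ∎

## 6. What remains open

For $s$-almost intersecting $k$-graphs with $k$ large, only the value $s=k-1$ is undecided. For $[1,s]$-almost intersecting $k$-graphs, the bound fails for $s\le k-1$, and our unoptimized constants prove it above a threshold of order $k^{2402}$. I do not know whether the threshold is linear in that setting too.
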